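\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TT}{\mathsf T}
\newcommand{\vin}{v^{\textup{in}}}
\newcommand{\bb}{\bar\beta}
\newcommand{\vv}{\bar v}
\newcommand{\RR}{\bar R}
\newcommand{\wpr}{w^{\textup{(p)}}}
\newcommand{\avg}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

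\begin{document}
\title{A short proof of non-uniqueness for the three-dimensional Euler equations with arbitrary initial data in $C^{1/3-\epsilon}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khor, Miao and Ye proved that, for $\beta<\bb<1/3$, every divergence-free field in $C^{\bb}(\T^3)$ is the initial datum of infinitely many non-conservative weak solutions of the Euler equations in $C^\beta_{x,t}$. We give a short, self-contained proof. The Reynolds stress in our iteration need not be symmetric, and as a result every error term has an explicit formula. The argument also allows us to prescribe either the velocity at time $1$ or the energy for $t\ge1$.
\end{abstract}

\section{Introduction}
We consider the initial value problem for an ideal incompressible fluid on the torus $\T^3:=(\R/2\pi\mathbb Z)^3$,
\begin{equation}\label{e:euler}
\left\{\begin{aligned}
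\del_tv+(v\cdot\nabla)v+\nabla p&=0,\\
\div v&=0,\\
v|_{t=0}&=\vin,
\end{aligned}\right.
\end{equation}
with velocity $v$ and pressure $p$. The datum $\vin$ will only be H\"older continuous, with an exponent below the threshold in the following theorem.

\begin{thm}[Onsager's conjecture]\label{t:onsager}
Weak solutions of class $C^\beta_{x,t}$ have constant energy if $\beta>1/3$ \cite{CET}. For each $\beta<1/3$, some of them do not \cite{Ise18}.
\end{thm}

The second assertion comes from the convex integration programme of De Lellis and Sz\'ekelyhidi \cite{DS09,DS13}. Isett completed it by combining a new gluing technique with the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaS}. Buckmaster, De Lellis, Sz\'ekelyhidi and Vicol \cite{BDSV} then shortened the proof and prescribed the energy. The survey \cite{BV} gives a fuller history.

For the Cauchy problem, Daneri, Runa and Sz\'ekelyhidi \cite{DRS} proved non-uniqueness of admissible $C^\beta$ solutions, $\beta<1/3$, for an $L^2$-dense set of data. Khor, Miao and Ye gave up admissibility and reached all data. The purpose of this paper is to give a simpler proof of their theorem.

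\begin{thm}[{\cite[Theorem 1.2]{KMY}}]\label{t:main}
Suppose that $0\le\beta<\bb<1/3$, that $T\in(1,\infty]$, and that $\vin\in C^{\bb}(\T^3)$ is divergence-free. For infinitely many smooth functions $e:[1,T]\to(\|\vin\|_{L^2}^2,\infty)$, problem \eqref{e:euler} has a weak solution $v\in C^\beta_{x,t}$ on $[0,T]$ such that
\begin{equation}\label{e:profile}
\int_{\T^3}|v(x,t)|^2\dd x=e(t)\qquad\text{for all }t\in[1,T].
\end{equation}
\end{thm}

We deduce it from a statement that does not mention the energy.

\begin{thm}\label{t:join}
Suppose that $0<\beta<\bb<1/3$, and that $h_0,h_1\in C^{\bb}(\T^3)$ are divergence-free and have the same mean. There is a weak solution $v\in C^\beta_{x,t}$ on $[0,1]$ with $v(0)=h_0$ and $v(1)=h_1$.
\end{thm}

Theorem \ref{t:main} follows by joining $\vin$ to a large shear flow. With a short supplement, which is not needed for Theorem \ref{t:main}, we also obtain a quantitative version.

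\begin{thm}\label{t:quant}
Let $\beta,\bb,T,\vin$ be as in Theorem \ref{t:main}, and let $m$ be the mean of $\vin$. Let $e$ be any smooth function on $[1,T]$ such that $e$ and $e'$ are bounded and $\inf e>(2\pi)^3|m|^2$. Then \eqref{e:euler} has a weak solution $v\in C^\beta_{x,t}$ on $[0,T]$ that satisfies \eqref{e:profile}.
\end{thm}

In \cite[Theorem 1.3]{KMY}, the profile is confined to a window above the initial energy. Our boundedness assumptions matter only when $T=\infty$. Some assumption of this kind is then necessary, since the energy of a bounded, uniformly continuous field is bounded and uniformly continuous.

We do not use Theorem \ref{t:onsager}, or any other result of convex integration. The analytic results we quote are local existence for smooth Euler flows, the Sobolev embedding, and the boundedness of the Riesz transforms. The proof is shorter than that of \cite{KMY}, and than the part of \cite{BDSV} on which it rests, for four reasons.
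\begin{enumerate}
\item \emph{The stress is not required to be symmetric.} The gluing step accepts any stress and returns a symmetric one, so the perturbation step need not preserve symmetry. The new stress is then given by the explicit formula \eqref{e:newR}. Its estimate needs no inverse divergence operator, Fourier expansion or non-stationary phase lemma.
\item \emph{Each step is carried out at unit scale on a large torus.} The mollification length and the time step both equal $1$, and the number of derivatives used does not depend on $\beta$.
\item \emph{Stability for the gluing comes from one identity}, namely \eqref{e:DZ}. It replaces the separate estimates for velocities, pressures and vector potentials, as well as the commutator estimate for singular integrals.
\item \emph{Data are prescribed at both ends of the time interval.} This costs nothing extra. It removes the energy iteration, and the transition between two kinds of cutoffs, from the proof of Theorem \ref{t:main}.
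\end{enumerate}

The architecture of the scheme is not new. Gluing is due to Isett \cite{Ise18}, and the idea of estimating it through a potential of order $-1$ of the velocity difference is taken from \cite{BDSV}. Mikado flows and their transport by the inverse flow map come from \cite{DaS}. Antisymmetric potentials for them appear in \cite{Ise18,Ise24}. Inserting a better mollification of the datum at each step, through the first exact flow, is the idea of \cite{KMY}. The argument for time regularity and the bent cutoffs of Section \ref{s:energy} follow \cite{BDSV}. Non-stationary phase has been avoided before by a different method, frequency localisation; see the discussion in \cite[Section 8.2]{IL}.

Among related results, initial and final states are attained approximately in \cite{BMNV}, and it is noted in \cite{EPP} that smooth ones can be attained exactly. Admissible solutions in the energy class have recently been constructed for all $L^2$ data \cite{DW}, and shown to be non-unique for a class of H\"older data \cite{CZZ}. As in \cite{KMY}, we make no claim of admissibility.

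Section \ref{s:notation} sets the notation. Section \ref{s:outline} states the iterative proposition and derives Theorems \ref{t:join} and \ref{t:main} from it. The proposition is proved in Sections \ref{s:step} and \ref{s:stress}, and Theorem \ref{t:quant} in Section \ref{s:energy}. Two elementary lemmas are placed in the Appendix.

\section{Notation}\label{s:notation}
For an integer $L\ge1$, let $\T_L:=(\R/2\pi L\mathbb Z)^3$. We write $\avg f$ for the spatial mean of $f$, and $\|f\|_N$ for the supremum in time of its spatial $C^N$ norm. Functions in $C^\beta_{x,t}$ are bounded and uniformly H\"older continuous. If $T=\infty$, intervals ending at $T$ are understood to be open there. We fix a smooth, even function $\psi\ge0$ with integral $1$ and support in the unit ball, and set $\psi_\ell:=\ell^{-3}\psi(\cdot/\ell)$.

Repeated indices $a,b,c,d$ are summed. Our conventions are $(\nabla f)_{ab}=\del_bf_a$, $(\div S)_a=\del_bS_{ab}$ and $(f\otimes g)_{ab}=f_ag_b$. For a vector field $f$, define
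\[
\|f\|_{-1}:=\inf\{\|S\|_0: S\text{ is a continuous matrix field and }\div S=f\text{ in distributions}\}.
\]
The operator $\Delta^{-1}$ annihilates constants and returns functions of zero mean. The Helmholtz projections $\QQ:=\nabla\Delta^{-1}\div$ and $\PP:=\Id-\QQ$ act on matrix fields row by row.

For a divergence-free field $u$, let $D_u:=\del_t+u\cdot\nabla$. If $S$ is a matrix field, $\Omega$ is an antisymmetric matrix field and $f$ is a vector field, the product rule gives
\begin{align}
D_u\div S&=\div(D_uS-S\,\nabla u^\TT),\label{e:id1}\\
(\div\Omega)\cdot\nabla f&=\div(\nabla f\,\Omega).\label{e:id2}
\end{align}
Indeed, $\del_bu_c\,\del_cS_{ab}=\del_c(S_{ab}\del_bu_c)$ and $\Omega_{cb}\,\del_b\del_cf_a=0$. Note also that $\div\Omega$ is divergence-free.

\begin{defn}
A \emph{weak solution} on an interval $I$ is a continuous, divergence-free field $v$ on $\T^3\times I$ such that
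\[
\Big[\int_{\T^3}v\cdot f\dd x\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\int_{\T^3}v\cdot D_vf\dd x\dd t
\]
for all $t_1,t_2\in I$ and all smooth, divergence-free $f$. It solves \eqref{e:euler} if also $v(0)=\vin$.
\end{defn}

Two weak solutions on adjacent intervals that agree at the common endpoint form a weak solution on the union. For $m\in\R^3$, the Galilean transformation
\begin{equation}\label{e:galileo}
v(x,t)\mapsto m+v(x-mt,t)
\end{equation}
preserves weak solutions and the class $C^\beta_{x,t}$.

\section{Outline of the convex integration scheme}\label{s:outline}
\subsection{Parameters and their restrictions}
Given $0<\beta<\bb<1/3$, put
\[
\sigma:=\frac{\bb-\beta}8,\qquad\gamma:=\beta+4\sigma=\bb-4\sigma,\qquad\alpha:=\frac{\sigma(1-3\gamma)}2>0.
\]
From an integer $L_0$ and a number $M>0$, define frequencies $L_q$ and amplitudes $A_q$ by
\[
\mu_q:=\lfloor L_q^\sigma\rfloor,\qquad L_{q+1}:=\mu_q^3L_q,\qquad A_q:=ML_q^{-\gamma}.
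\]
Let $C_0$ and $L_*$ be the constants of Proposition \ref{p:main} below. Since $\mu_q^{1-3\gamma}\ge L_q^{2\alpha}/2$, we can fix $L_0\ge L_*$, independently of $M$, so that
\begin{equation}\label{e:param}
2C_0L_q^\alpha\le\mu_q^{1-3\gamma}\qquad\text{for all }q\ge0.
\end{equation}
In particular, $\mu_q\ge2$.

\subsection{Euler--Reynolds flows with non-symmetric stress}
An \emph{Euler--Reynolds flow} is a smooth pair $(v,R)$ such that
\begin{equation}\label{e:ER}
\del_tv+\div(v\otimes v)+\nabla p=\div R,\qquad\div v=0
\end{equation}
for some smooth periodic $p$. Here $R$ is an \emph{arbitrary} $3\times3$ matrix field.

\subsection{The main iterative proposition}
\begin{prop}\label{p:main}
For each $\alpha\in(0,1)$ there are constants $C_0,L_*\ge1$ with the following property. Let $L\ge L_*$ and $\lambda\ge1$ be integers. Let $I=[0,n]$ for a positive integer $n$, or let $I=\R$. Suppose that $(v,R)$ is an Euler--Reynolds flow on $\T_L\times I$, that $h_s$ is a continuous divergence-free field on $\T_L$ for each endpoint $s\in\del I$, and that
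\begin{equation}\label{e:hyp}
\|\nabla v\|_0\le L^{-\alpha},\qquad\|R\|_0\le L^{-\alpha},\qquad\|h_s-v(s)\|_{-1}\le L^{-\alpha}.
\end{equation}
Then there is an Euler--Reynolds flow $(v_+,R_+)$ on $\T_L\times I$, with $\avg{v_+}=\avg v$ and with $v_+(s)=h_s*\psi$ for $s\in\del I$, such that
\begin{equation}\label{e:concl}
\|v_+-v\|_0\le C_0,\qquad\|\nabla v_+\|_0\le C_0\lambda,\qquad\|R_+\|_0\le C_0\lambda^{-1}.
\end{equation}
\end{prop}

The exponent $1/3$ can be read off from \eqref{e:concl}. Up to small losses, one step divides the velocity scale $|R|^{1/2}$ by $\lambda^{1/2}$, and the length scale $|R|^{1/2}/|\nabla v|$ by $\lambda^{3/2}$.

\subsection{Proof of Theorems \ref{t:join} and \ref{t:main} using Proposition \ref{p:main}}\label{ss:proof}
\begin{proof}[Proof of Theorem \ref{t:join}]
By \eqref{e:galileo}, we may assume that $h_0$ and $h_1$ have zero mean. We construct Euler--Reynolds flows $(v_q,R_q)$ on $\T^3\times[0,1]$ such that
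\begin{equation}\label{e:ind}
\|\nabla v_q\|_0\le A_qL_q,\qquad\|R_q\|_0\le A_q^2,\qquad\|h_s-v_q(s)\|_{-1}\le A_qL_q^{-1}\quad(s=0,1).
\end{equation}
The norms $\|h_s\|_{-1}$ are finite by Lemma \ref{l:moll}. Choose $M\ge\max(1,[h_0]_{C^{\bb}},[h_1]_{C^{\bb}})$ so large that $(v_0,R_0):=(0,0)$ satisfies \eqref{e:ind}.

Suppose that $(v_q,R_q)$ is given, and write $L=L_q$ and $\mu=\mu_q$. As $L^{1+\alpha}A_q\ge1$, there is $U\in[L^\alpha A_q,2L^\alpha A_q]$ such that $UL$ is an integer. The pair
\begin{equation}\label{e:scale}
v(x,t):=\frac1U\,v_q\Big(\frac xL,\frac t{UL}\Big),\qquad R(x,t):=\frac1{U^2}\,R_q\Big(\frac xL,\frac t{UL}\Big)
\end{equation}
is an Euler--Reynolds flow on $\T_L\times[0,UL]$. It satisfies \eqref{e:hyp} with the endpoint data $U^{-1}h_s(\cdot/L)$. Apply Proposition \ref{p:main} with $\lambda=\mu^2$, and undo the scaling to obtain $(v_{q+1},R_{q+1})$. By \eqref{e:param}, $C_0U\le\mu^{1-3\gamma}A_q=\mu A_{q+1}$. Therefore
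\begin{equation}\label{e:out}
\begin{gathered}
\|v_{q+1}-v_q\|_0\le\mu A_{q+1},\qquad\|\nabla v_{q+1}\|_0\le C_0UL\mu^2\le A_{q+1}L_{q+1},\\
\|R_{q+1}\|_0\le C_0U^2\mu^{-2}\le A_{q+1}^2.
\end{gathered}
\end{equation}
Moreover, $v_{q+1}(s)=h_s*\psi_{1/L}$. Since $L_{q+1}\le L^{1+3\sigma}$ and $(1+3\sigma)(1+\gamma)\le1+\bb$, Lemma \ref{l:moll} gives
\[
\|h_s-v_{q+1}(s)\|_{-1}\le ML^{-1-\bb}\le ML_{q+1}^{-1-\gamma}=A_{q+1}L_{q+1}^{-1}.
\]
This closes the induction.

Since $\|\nabla(v_{q+1}-v_q)\|_0\le2A_{q+1}L_{q+1}$, interpolation gives
\[
\|v_{q+1}-v_q\|_{C^0_tC^\beta_x}\le C\mu_qA_{q+1}L_{q+1}^\beta\le CML_{q+1}^{-3\sigma},
\]
which is summable. So $v_q$ converges in $C^0_tC^\beta_x$, and from now on $v$ denotes its limit. As $R_q\to0$ uniformly, $v$ is a weak solution, and $v(s)=h_s$ for $s=0,1$.

Finally, $\del_tv=-\del_a\PP(v_av)$ in distributions, and $\PP$ is bounded on $C^\beta(\T^3)$ \cite{CZ}. Hence $\|\del_t(v*\psi_\ell)\|_0\le C\ell^{\beta-1}$, while $\|v-v*\psi_\ell\|_0\le C\ell^\beta$. Taking $\ell=|t_1-t_2|$ yields $\|v(t_1)-v(t_2)\|_0\le C|t_1-t_2|^\beta$.
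\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $\beta>0$. Let $m=\avg{\vin}$. For $\theta>0$, the shear flow
\[
V_\theta(x,t):=m+\big(0,\theta\sin(x_1-m_1t),0\big)
\]
solves the Euler equations with zero pressure. Its energy is the constant $e_\theta:=(2\pi)^3(|m|^2+\theta^2/2)$. Use Theorem \ref{t:join} to join $\vin$ to $V_\theta(1)$ on $[0,1]$, and continue by $V_\theta$ for $t\ge1$. The result is a weak solution in $C^\beta_{x,t}$ that satisfies \eqref{e:profile} with $e\equiv e_\theta$. These profiles are distinct, and they exceed $\|\vin\|_{L^2}^2$ for all large $\theta$.
\end{proof}

\subsection{Proof sketch for Proposition \ref{p:main}}
\begin{enumerate}
\item We mollify $v$ at scale $1$ and start an exact Euler flow at each integer time. At an endpoint $s$, we start it from $h_s*\psi$.
\item We glue these flows. The resulting stress is small and symmetric, and it vanishes near integer times.
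\item Between consecutive integers, we cancel this stress with transported Mikado flows of frequency $\lambda$.
\item Each oscillating field is the divergence of an antisymmetric matrix of size $\lambda^{-1}$. So \eqref{e:id1} and \eqref{e:id2} turn the errors into divergences of matrices of the same size.
\end{enumerate}

\section{The iterative step}\label{s:step}
Assume the hypotheses of Proposition \ref{p:main}. Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $\alpha$. We set
\[
\epsilon:=L^{-\alpha/2},\qquad\|f\|_X:=\sum_{|\kappa|\le4}\|\del^\kappa f\|_{L^{6/\alpha}(\T_L)},
\]
where Lebesgue measure is not normalised. By taking $L_*$ large, we can make $\epsilon$ as small as we wish. Lemma \ref{l:X} lists the standard properties of the Sobolev norm $X$, which hold uniformly in $L$. In particular, $X$ controls the $C^3$ norm, and $\|f\|_4\lesssim L^{-\alpha}$ implies $\|f\|_X\lesssim\epsilon$.

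\subsection{Mollification}
Convolving \eqref{e:ER} with $\psi$ shows that
\[
u:=v*\psi,\qquad R_u:=R*\psi+u\otimes u-(v\otimes v)*\psi
\]
is an Euler--Reynolds flow. We claim that
\begin{equation}\label{e:moll}
\|u-v\|_0+\|\nabla u\|_4+\|R_u\|_4\lesssim L^{-\alpha}.
\end{equation}
Only the term $u\otimes u-(v\otimes v)*\psi$ needs comment. As in \cite{CET}, it is unchanged when a constant is subtracted from $v$. To bound its derivatives at $(x_0,t)$, subtract $v(x_0,t)$, so that $|v|\le L^{-\alpha}$ on the unit ball about $x_0$, and let all derivatives fall on $\psi$.

\subsection{Classical exact flows}
Recall that a smooth, divergence-free, periodic datum generates a unique smooth Euler flow, forwards and backwards in time, which can be continued as long as its gradient stays bounded (see \cite[Chapter 3]{MB}). For each integer $i\in I$, let $u_i$ be the Euler flow with
\[
u_i(i)=\begin{cases}u(i)&\text{if }i\notin\del I,\\h_i*\psi&\text{if }i\in\del I.\end{cases}
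\]
In both cases,
\begin{equation}\label{e:data}
u_i(i)=u(i)+\div S_i,\qquad\|S_i\|_6\lesssim L^{-\alpha}.
\end{equation}
Here $S_i=0$ in the first case. In the second, $S_i$ is the mollification of a matrix field supplied by \eqref{e:hyp}. From now on, the endpoints need no separate treatment.

\begin{prop}[Estimate for the exact flows]\label{p:exact}
The flow $u_i$ exists for $|t-i|\le1$, and $\|\nabla u_i\|_X\lesssim\epsilon$ at these times.
\end{prop}
\begin{proof}
Differentiating the Euler equations and solving for the pressure gives
\[
D_{u_i}\nabla u_i=-(\nabla u_i)^2+\nabla^2\Delta^{-1}\tr\big((\nabla u_i)^2\big).
\]
By \eqref{e:moll}, \eqref{e:data} and Lemma \ref{l:X},
\[
\|\nabla u_i(t)\|_X\le C\epsilon+C\Big|\int_i^t\|\nabla u_i\|_X^2\dd s\Big|.
\]
If $\epsilon$ is small, a continuity argument gives $\|\nabla u_i(t)\|_X\le2C\epsilon$ for $|t-i|\le1$, as long as $u_i$ exists. This bounds $\|\nabla u_i\|_0$, so $u_i$ exists on the whole interval.
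\end{proof}

\subsection{Estimates for the potentials}
For $t\in I$ with $|t-i|\le1$, define
\[
y_i:=u_i-u,\qquad Z_i:=\nabla\Delta^{-1}y_i.
\]
The field $y_i$ is divergence-free. It has zero mean by \eqref{e:data}, because \eqref{e:ER} conserves the mean. Therefore
\begin{equation}\label{e:divZ}
\div Z_i=y_i,\qquad\div Z_i^\TT=0.
\end{equation}
Thus $y_i$ has both an antisymmetric potential $Z_i-Z_i^\TT$ and a symmetric potential $Z_i+Z_i^\TT$. We use the first for the estimates and the second for the gluing.

\begin{prop}[Stability]\label{p:Z}
We have $\|Z_i\|_X+\|D_uZ_i\|_X\lesssim\epsilon$ and $\|y_i\|_2+\|D_uy_i\|_0\lesssim\epsilon$.
\end{prop}
\begin{proof}
Write $y=y_i$ and $Z=Z_i$. Subtracting the equations for $u_i$ and $u$ shows that $D_uy+y\cdot\nabla u_i+\div R_u$ is a gradient, which determines $\PP D_uy$. The identity $\div D_uy=\del_au_b\,\del_by_a=\div(y\cdot\nabla u)$ determines $\QQ D_uy$. Using \eqref{e:id2} with the potential $Z-Z^\TT$, we find
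\begin{equation}\label{e:Dy}
D_uy=\QQ\div\big(\nabla u\,(Z-Z^\TT)\big)-\PP\div\big(\nabla u_i\,(Z-Z^\TT)+R_u\big).
\end{equation}
We decompose $D_uZ$ in the same way. The rows of $D_uZ+Z\,\nabla u=\nabla(D_u\Delta^{-1}y)$ are gradients, and $\div D_uZ=D_uy+\div(Z\,\nabla u^\TT)$ by \eqref{e:id1}. Hence
\begin{equation}\label{e:DZ}
D_uZ=-\PP(Z\,\nabla u)+\QQ(Z\,\nabla u^\TT)+\nabla\Delta^{-1}D_uy.
\end{equation}
After substituting \eqref{e:Dy}, every operator on the right is a polynomial in the operators $\del_a\del_b\Delta^{-1}$, and so is bounded on $X$. By \eqref{e:moll}, Proposition \ref{p:exact} and \eqref{e:X2},
\[
\|D_uZ\|_X\lesssim(\|\nabla u\|_X+\|\nabla u_i\|_X)\|Z\|_X+\|R_u\|_X\lesssim\epsilon\|Z\|_X+\epsilon.
\]
Also $\|Z(i)\|_X=\|\QQ S_i\|_X\lesssim\epsilon$. The transport estimate \eqref{e:X3} and Gr\"onwall's inequality now give the first claim. The second follows from $y=\div Z$ and $D_uy=\div(D_uZ-Z\,\nabla u^\TT)$.
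\end{proof}

\subsection{Gluing exact flows}
From here on, $i$ ranges over the integers with $[i,i+1]\subset I$, and $I_i:=[i+\frac13,i+\frac23]$. Fix a smooth function $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. For $t\in[i,i+1]$, write
\[
\chi_i:=\chi(t-i),\qquad y:=y_{i+1}-y_i=u_{i+1}-u_i,\qquad Y:=Z_{i+1}-Z_i,
\]
and define
\[
\vv:=(1-\chi_i)u_i+\chi_iu_{i+1},\qquad\RR:=\chi_i'\,(Y+Y^\TT)-\chi_i(1-\chi_i)\,y\otimes y.
\]

\begin{prop}[Estimates for the glued flow]\label{p:glue}
The pair $(\vv,\RR)$ is an Euler--Reynolds flow, with $\avg\vv=\avg v$ and with $\vv(s)=h_s*\psi$ for $s\in\del I$. The stress $\RR$ is symmetric and vanishes for $t\notin\bigcup_iI_i$. Moreover,
\begin{equation}\label{e:glue}
\|\vv-v\|_0+\|\nabla\vv\|_2+\|\RR\|_2+\|D_{\vv}\RR\|_0\lesssim\epsilon.
\end{equation}
\end{prop}
\begin{proof}
Near each integer $j\in I$ we have $(\vv,\RR)=(u_j,0)$. So the pair is smooth and takes the stated endpoint values. Equation \eqref{e:ER} follows from the Euler equations for $u_i$ and $u_{i+1}$, since $y=\div(Y+Y^\TT)$ by \eqref{e:divZ}, and
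\[
(1-\chi_i)\,u_i\otimes u_i+\chi_i\,u_{i+1}\otimes u_{i+1}=\vv\otimes\vv+\chi_i(1-\chi_i)\,y\otimes y.
\]
Next, note that
\begin{equation}\label{e:vbar-u}
\vv-u=\div\big((1-\chi_i)Z_i+\chi_iZ_{i+1}\big),
\end{equation}
which gives the mean, and that $D_{\vv}\RR=D_u\RR+(\vv-u)\cdot\nabla\RR$. With these formulas, \eqref{e:glue} follows from \eqref{e:moll} and Propositions \ref{p:exact} and \ref{p:Z}.
\end{proof}

\subsection{Inverse flow map}
For $t\in I$ with $|t-i|\le2$, let $\Xi_i$ be the flow of $\vv$ that equals the identity at time $i$, and let $\Phi_i$ be its spatial inverse. Set $F_i:=\nabla\Phi_i$ and $G_i:=F_i^{-1}=(\nabla\Xi_i)\circ\Phi_i$. Then
\[
D_{\vv}\Phi_i=0,\qquad\det F_i=1,\qquad D_{\vv}F_i=-F_i\nabla\vv,\qquad D_{\vv}G_i=\nabla\vv\,G_i.
\]
Differentiate the last two equations up to twice in space, and integrate along trajectories. Gr\"onwall's inequality and \eqref{e:glue} give
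\begin{equation}\label{e:flow}
\|F_i-\Id\|_2+\|G_i-\Id\|_2+\|D_{\vv}F_i\|_0+\|D_{\vv}G_i\|_0\lesssim\epsilon.
\end{equation}
Since $\Phi_i-x$ is periodic and $\lambda L$ is an integer, $f(\lambda\Phi_i)$ is well defined on $\T_L$ for every function $f$ on $\T^3$.

\begin{lem}[Transported potentials]\label{l:pot}
Let $W$ be a smooth, divergence-free field on $\T^3$ with zero mean. There are smooth antisymmetric matrix fields $\Omega_i[W]$ such that $\div\Omega_i[W]=G_iW(\lambda\Phi_i)$ and, with constants that also depend on $W$,
\[
\|\Omega_i[W]\|_N\lesssim\lambda^{N-1}\quad(N=0,1,2),\qquad\|D_{\vv}\Omega_i[W]\|_0\lesssim\lambda^{-1}.
\]
\end{lem}
\begin{proof}
We omit the index $i$. The matrix $H:=\nabla\Delta^{-1}W-(\nabla\Delta^{-1}W)^\TT$ is antisymmetric, and $\div H=W$. Put
\[
\Omega[W]:=\lambda^{-1}G\,H(\lambda\Phi)\,G^\TT.
\]
The estimates follow from \eqref{e:flow} and $D_{\vv}\Phi=0$. Since $\det F=1$, Piola's identity reads $\del_bG_{bd}=0$. The chain rule gives $G_{bd}\,\del_b(f\circ\Phi)=(\del_df)\circ\Phi$. Therefore
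\[
\del_b\Omega[W]_{ab}=\lambda^{-1}\Big[\del_d\big(\del_c\Xi_a\,H_{cd}(\lambda\,\cdot)\big)\Big]\circ\Phi=G_{ac}W_c(\lambda\Phi),
\]
where the term containing $\del_c\del_d\Xi_a$ vanishes because $H$ is antisymmetric.
\end{proof}

\subsection{Mikado flows}
Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis. Let $\Lambda$ consist of the six vectors $k=\mathbf e_j\pm\mathbf e_l$ with $j<l$. For such a vector and a symmetric matrix $S$, set
\[
\Gamma_k(S):=\tfrac12(S_{jj}+S_{ll}\pm S_{jl})-\tfrac14\tr S\qquad\text{(no summation)}.
\]
Comparing entries shows that
\begin{equation}\label{e:geom}
S=\sum_{k\in\Lambda}\Gamma_k(S)\,k\otimes k,\qquad\Gamma_k(\Id)=\tfrac14.
\end{equation}

\begin{lem}[\cite{DaS}]\label{l:mikado}
There are functions $\phi_k\in C^\infty(\T^3)$, $k\in\Lambda$, with pairwise disjoint supports, such that $k\cdot\nabla\phi_k=0$, $\avg{\phi_k}=0$ and $\avg{\phi_k^2}=1$.
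\end{lem}
\begin{proof}
For $k\ne k'$, the closed lines $x_k+\R k$ and $x_{k'}+\R k'$ in $\T^3$ can meet only if $(x_k-x_{k'})\cdot(k\times k')\in2\pi\mathbb Z$. So the six lines are disjoint for generic points $x_k$. Take $\phi_k$ to be a smooth function of the distance to the $k$th line, supported where this distance is small and positive. Choose it to be non-zero with zero mean, and normalise it.
\end{proof}

The twelve fields $\phi_kk$ and $(\phi_k^2-1)k$ are divergence-free and have zero mean. They are the only fields to which we apply Lemma \ref{l:pot}.

\subsection{Definition of the velocity increment}\label{ss:w}
Fix a smooth function $\eta:\R\to[0,1]$ that is positive exactly on $(0,1)$ and equals $1$ on $[\frac14,\frac34]$. Set
\begin{equation}\label{e:choice}
\eta_i:=\eta(t-i),\qquad\rho:=1.
\end{equation}
Section \ref{s:energy} will use a different choice of smooth functions $\eta_i(x,t)$ and $\rho(t)$. We therefore record the only properties that the estimates require:
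\begin{equation}\label{e:cutoffs}
\begin{gathered}
\eta_i\eta_j=0\ \text{ for }i\ne j,\qquad\eta_i=1\ \text{ for }t\in I_i,\qquad\eta_i=0\ \text{ for }|t-i|\ge\tfrac32,\\
\|\eta_i\|_2+\|D_{\vv}\eta_i\|_0\lesssim1,\qquad\tfrac14\le\rho\lesssim1,\qquad|\rho'|\lesssim1.
\end{gathered}
\end{equation}
Define the amplitudes
\[
g_{i,k}:=\eta_i\,\Gamma_k\big(F_i(\rho\,\Id-\RR)F_i^\TT\big)^{1/2}.
\]
By \eqref{e:glue} and \eqref{e:flow}, the quantity under the square root is $\rho/4+O(\epsilon)\ge1/32$. Hence $g_{i,k}$ is smooth, and
\begin{equation}\label{e:g}
\|g_{i,k}\|_2+\|D_{\vv}g_{i,k}\|_0\lesssim1.
\end{equation}
By \eqref{e:geom}, and because $\sum_i\eta_i^2=1$ on the support of $\RR$,
\begin{equation}\label{e:cancel}
\sum_{i,k}g_{i,k}^2\,G_ik\otimes G_ik=\sum_i\eta_i^2(\rho\,\Id-\RR)=\rho\sum_i\eta_i^2\,\Id-\RR.
\end{equation}
We now set
\[
\Omega:=\sum_{i,k}g_{i,k}\,\Omega_i[\phi_kk],\qquad w:=\div\Omega,\qquad v_+:=\vv+w.
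\]
The field $w$ has zero mean, and it is divergence-free because $\Omega$ is antisymmetric. By Lemma \ref{l:pot},
\[
w=\wpr+\sum_{i,k}\Omega_i[\phi_kk]\,\nabla g_{i,k},\qquad\text{where}\quad\wpr:=\sum_{i,k}g_{i,k}\,\phi_k(\lambda\Phi_i)\,G_ik.
\]
At any time, at most three values of $i$ contribute to these sums. So \eqref{e:g} and Lemma \ref{l:pot} give
\begin{equation}\label{e:w}
\|w\|_0\lesssim1,\qquad\|\nabla w\|_0\lesssim\lambda,\qquad\|\Omega\|_0+\|D_{\vv}\Omega\|_0+\|w-\wpr\|_0\lesssim\lambda^{-1}.
\end{equation}
Together with \eqref{e:glue}, this proves the first two estimates in \eqref{e:concl}. With the choice \eqref{e:choice}, $w$ vanishes at integer times, so $v_+(s)=h_s*\psi$ for $s\in\del I$.

\section{Estimates of the stress error terms}\label{s:stress}
It remains to find $R_+$. If $\bar p$ is the pressure of the glued flow, then
\begin{equation}\label{e:errors}
\del_tv_++\div(v_+\otimes v_+)+\nabla\bar p=D_{\vv}w+w\cdot\nabla\vv+\div(w\otimes w+\RR).
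\end{equation}
By \eqref{e:id1} and \eqref{e:id2}, the transport error and the Nash error are
\[
D_{\vv}w=\div(D_{\vv}\Omega-\Omega\,\nabla\vv^\TT),\qquad w\cdot\nabla\vv=\div(\nabla\vv\,\Omega).
\]
For the oscillation error, set
\[
f_{i,k}:=g_{i,k}^2\,G_ik,\qquad\Theta_{i,k}:=\Omega_i[(\phi_k^2-1)k],
\]
so that $\|f_{i,k}\|_1\lesssim1$ and $\|\Theta_{i,k}\|_0\lesssim\lambda^{-1}$. The product of two distinct terms of $\wpr$ is zero, by \eqref{e:cutoffs} and Lemma \ref{l:mikado}. Writing $\phi_k^2=1+(\phi_k^2-1)$, and using \eqref{e:cancel} and Lemma \ref{l:pot}, we obtain
\begin{equation}\label{e:square}
\wpr\otimes\wpr+\RR=\rho\sum_i\eta_i^2\,\Id+\sum_{i,k}f_{i,k}\otimes\div\Theta_{i,k}.
\end{equation}
Since $\div\Theta_{i,k}$ is divergence-free, \eqref{e:id2} applies once more:
\[
\div(f_{i,k}\otimes\div\Theta_{i,k})=(\div\Theta_{i,k})\cdot\nabla f_{i,k}=\div(\nabla f_{i,k}\,\Theta_{i,k}).
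\]
Substituting these formulas into \eqref{e:errors} shows that $(v_+,R_+)$ solves \eqref{e:ER}, with pressure $\bar p-\rho\sum_i\eta_i^2$ and stress
\begin{equation}\label{e:newR}
R_+:=D_{\vv}\Omega-\Omega\,\nabla\vv^\TT+\nabla\vv\,\Omega+\sum_{i,k}\nabla f_{i,k}\,\Theta_{i,k}+\big(w\otimes w-\wpr\otimes\wpr\big).
\end{equation}
Each of the five terms is $O(\lambda^{-1})$, by \eqref{e:glue}, \eqref{e:w} and the bounds on $f_{i,k}$ and $\Theta_{i,k}$. This completes the proof of Proposition \ref{p:main}, and hence of Theorems \ref{t:main} and \ref{t:join}.\qed

\section{Energy iteration}\label{s:energy}
This section is used only for Theorem \ref{t:quant}.

\begin{prop}[Energy estimate for $v_+$]\label{p:energy}
In Proposition \ref{p:main}, let $I=\R$ and $\avg v=0$. Let $B\ge1$, and let $E:\R\to\R$ be a smooth function with
\[
1\le E-\avg{|v|^2}\le B,\qquad|E'|\le1.
\]
If $C_0$ and $L_*$ are allowed to depend also on $B$, we can require in addition that $|E-\avg{|v_+|^2}|\le C_0\lambda^{-1}$.
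\end{prop}
\begin{proof}
Implicit constants may now depend on $B$. Following \cite{BDSV}, we bend the cutoffs so that energy can be added at every time. Replace \eqref{e:choice} by
\[
\eta_i:=\eta\Big(t-i+\frac1{12}\sin\frac{x_1}L\Big),\qquad\rho:=\frac{E-\avg{|\vv|^2}+\avg{\tr\RR}}{3\sum_i\avg{\eta_i^2}}.
\]
We check \eqref{e:cutoffs}. Its first line and the bound on $\|\eta_i\|_2$ are clear. As $\vv$ has zero mean, $\|\vv\|_0\lesssim L\|\nabla\vv\|_0\lesssim L$. Since $\|\nabla\eta_i\|_0\lesssim L^{-1}$, it follows that $\|D_{\vv}\eta_i\|_0\lesssim1$.

The denominator of $\rho$ is a smooth, positive, $1$-periodic function of $t$. It does not depend on $L$ and is at most $3$. For the numerator, we have
\[
\avg{|u|^2-|v|^2}=\avg{\tr(R_u-R)}=O(\epsilon),\qquad\avg{|\vv|^2-|u|^2}=\avg{(\vv+u)\cdot(\vv-u)}=O(\epsilon),
\]
where the last bound comes from \eqref{e:vbar-u} and an integration by parts. So the numerator lies in $[\frac34,B+1]$ when $\epsilon$ is small. Its derivative is
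\[
E'+2\avg{\nabla\vv:\RR}+\avg{\tr D_{\vv}\RR}=O(1).
\]
This proves \eqref{e:cutoffs}, so Sections \ref{ss:w} and \ref{s:stress} apply unchanged.

Integration by parts shows that $\avg{\vv\cdot w}=-\avg{\nabla\vv:\Omega}$ and $\avg{f_{i,k}\cdot\div\Theta_{i,k}}=-\avg{\nabla f_{i,k}:\Theta_{i,k}}$ are $O(\lambda^{-1})$. Using \eqref{e:w} and the trace of \eqref{e:square}, we conclude that
\[
\avg{|v_+|^2}=\avg{|\vv|^2}+3\rho\sum_i\avg{\eta_i^2}-\avg{\tr\RR}+O(\lambda^{-1})=E+O(\lambda^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quant}]
We may assume that $\beta>0$. Extend $(2\pi)^{-3}e-|m|^2$ to a smooth, positive function $\tilde e$ on $\R$ such that $\tilde e$, $1/\tilde e$ and $\tilde e'$ are bounded. It suffices to find a weak solution $V\in C^{\bb}_{x,t}$ on $\R$ with $\avg V=0$ and $\avg{|V|^2}=\tilde e$. Indeed, its image under \eqref{e:galileo} has mean $m$ and satisfies \eqref{e:profile}, and Theorem \ref{t:join} joins $\vin$ to it at time $1$.

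We repeat the iteration of Section \ref{ss:proof} on $I=\R$, with $(\beta,\bb)$ replaced by $(\bb,\beta_1)$ for some $\beta_1\in(\bb,1/3)$. There are now no endpoint conditions and $UL$ need not be an integer. So any $M>0$ is allowed, and we may take $U=U_q:=L_q^\alpha A_q$ in \eqref{e:scale}. Let $C_0$ and $L_*$ be given by Proposition \ref{p:energy} with $B:=4\sup\tilde e/\inf\tilde e$. For each $L_0$, define $M$ by $2U_0^2=\inf\tilde e$. Since $\alpha<\gamma<1/3$, we can take $L_0$ so large that \eqref{e:param} holds and, for all $q$,
\[
3U_{q+1}^2\le U_q^2,\qquad U_q^3L_q\ge U_0^3L_0\ge\sup|\tilde e'|.
\]
We add to the induction the hypotheses $\avg{v_q}=0$ and
\begin{equation}\label{e:gap}
2U_q^2\le\tilde e-\avg{|v_q|^2}\le BU_q^2,
\end{equation}
which hold for $v_0=0$. After the rescaling \eqref{e:scale}, Proposition \ref{p:energy} applies with
\[
E(t):=U_q^{-2}\Big(\tilde e\Big(\frac t{U_qL_q}\Big)-3U_{q+1}^2\Big).
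\]
As in \eqref{e:out}, it yields
\[
\big|\tilde e-3U_{q+1}^2-\avg{|v_{q+1}|^2}\big|\le C_0U_q^2\mu_q^{-2}\le A_{q+1}^2\le U_{q+1}^2.
\]
Since $B\ge4$, this gives \eqref{e:gap} at step $q+1$. As before, $v_q$ converges to a weak solution $V\in C^{\bb}_{x,t}$. It has zero mean, and $\avg{|V|^2}=\tilde e$ because $U_q\to0$.
\end{proof}

\appendix
\section{H\"older and Sobolev estimates}
\begin{lem}\label{l:moll}
Let $0<\bb<1$ and $h\in C^{\bb}(\T^3;\R^3)$. Then $\|h-h*\psi_\ell\|_{-1}\le[h]_{C^{\bb}}\,\ell^{1+\bb}$, where $[h]_{C^{\bb}}$ is the H\"older seminorm. If $\avg h=0$, then $\|h\|_{-1}<\infty$.
\end{lem}
\begin{proof}
By the fundamental theorem of calculus, applied first to smooth $h$, we have $h-h*\psi_\ell=\div S$ with
\[
S(x):=\int_0^1\!\int_{\R^3}h(x-\theta z)\otimes z\;\psi_\ell(z)\dd z\dd\theta.
\]
As $\psi$ is even, we may replace $h(x-\theta z)$ by $h(x-\theta z)-h(x)$, and the bound follows. If $\avg h=0$, then $h=\div\big(S+\nabla\Delta^{-1}(h*\psi_\ell)\big)$.
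\end{proof}

\begin{lem}\label{l:X}
Let $X$ be the norm defined in Section \ref{s:step}. Let $f$, $g$ and $u$ be smooth on $\T_L$, with $\div u=0$. With constants that depend only on $\alpha$,
\begin{gather}
\|f\|_{C^3}\lesssim\|f\|_X\lesssim L^{\alpha/2}\|f\|_{C^4},\label{e:X1}\\
\|fg\|_X\lesssim\|f\|_X\|g\|_X,\qquad\|\del_a\del_b\Delta^{-1}f\|_X\lesssim\|f\|_X,\label{e:X2}\\
\|f(t)\|_X\le\|f(t_0)\|_X+C\Big|\int_{t_0}^t\big(\|D_uf\|_X+\|\nabla u\|_X\|f\|_X\big)\dd s\Big|.\label{e:X3}
\end{gather}
\end{lem}
\begin{proof}
Let $r=6/\alpha>3$. The first inequality in \eqref{e:X1} is the embedding $W^{1,r}\subset C^0$ on cubes of side $2\pi$. The second holds because $|\T_L|^{1/r}=(2\pi L)^{\alpha/2}$.

The product estimate follows from \eqref{e:X1} and the Leibniz rule, since one factor in each term carries at most two derivatives. The operator $\del_a\del_b\Delta^{-1}$ is bounded on $L^r(\T^3)$ \cite{CZ}. It has the same norm on $L^r(\T_L)$ by scaling, and it commutes with derivatives.

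For $|\kappa|\le4$, the difference $D_u\del^\kappa f-\del^\kappa D_uf$ is a sum of products of a derivative of $\nabla u$ of order at most $3$ and a derivative of $f$ of order at most $4$. By \eqref{e:X1}, its $L^r$ norm is $O(\|\nabla u\|_X\|f\|_X)$. Integrating along the flow of $u$, which preserves $L^r$ norms, gives \eqref{e:X3}.
\end{proof}

\end{document}
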